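\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Hausdorff gauges for restrictions of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a linear Brownian motion and let $\ell_k$ be the $k$ times iterated logarithm of $1/r$. Balka and Peres found the maximal dimension of a set on which $B$ is $\alpha$-H\"older continuous, $\alpha>\frac12$, or has finite $\beta$-variation. We find the exact Hausdorff gauge in all cases. It is $\sqrt{r\ell_2}$ for H\"older restrictions and for $\beta<1$, it is $\sqrt{r\ell_2\ell_3}/\ell_1^{3/2}$ for $\beta=1$ and for increasing restrictions, $(r\ell_3)^{\beta/2}$ for $1<\beta<2$, and $r\ell_2$ for $\beta=2$. Almost surely, every set of the given type has finite measure in this gauge, and some set has positive measure.
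\end{abstract}

\maketitle

\section{Introduction}

We determine the exact size of the largest sets on which linear Brownian motion is H\"older continuous of order greater than $\frac12$, is increasing, or has finite $\beta$-variation. The sets may depend on the path in any way. For small $r>0$ let
$$\ell_1(r)=\log(1/r),\quad \ell_2(r)=\log\ell_1(r),\quad \ell_3(r)=\log \ell_2(r),\quad \varphi(r)=\sqrt{r\ell_2(r)},$$
and let $\cH^h$ be the Hausdorff measure with gauge $h$. Our results are the next two theorems.

\begin{theorem}\label{t:Holder}
Let $B$ be a linear Brownian motion. Almost surely, $\cH^{\varphi}(A)<\infty$ for every $A\subset[0,1]$ such that $B|_A$ is $\alpha$-H\"older continuous for some $\alpha>\frac12$.
\end{theorem}

The \emph{$\beta$-variation} $\Var^\beta(f)$ of $f\colon A\to\R$ is the supremum of $\sum_i|f(t_i)-f(t_{i-1})|^\beta$ over finite increasing sequences in $A$. Define
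$$h_\beta(r)=\begin{cases}
\sqrt{r\,\ell_2(r)} & \text{if } 0<\beta<1,\\[2pt]
\sqrt{r\,\ell_2(r)\,\ell_3(r)}\,\big/\,\ell_1(r)^{3/2} & \text{if } \beta=1,\\[2pt]
(r\,\ell_3(r))^{\beta/2} & \text{if } 1<\beta<2,\\[2pt]
r\,\ell_2(r) & \text{if } \beta=2.
\end{cases}$$

\begin{theorem}\label{t:Var}
Let $B$ be a linear Brownian motion and let $0<\beta\le2$. Almost surely, the following hold.
\begin{enumerate}[(1)]
\item If $A\subset[0,1]$ and $B|_A$ has finite $\beta$-variation, then $\cH^{h_\beta}(A)<\infty$. For $\beta\ge1$ we have $\cH^{h_\beta}(A)\le C_\beta\Var^\beta(B|_A)$ with a deterministic constant $C_\beta$.
\item There is a compact set $A\subset[0,1]$ such that $B|_A$ has finite $\beta$-variation and $\cH^{h_\beta}(A)>0$. For $\beta=1$ it can be chosen so that $B|_A$ is strictly increasing.
\end{enumerate}
\end{theorem}

Taylor and Wendel \cite{TW} proved that the zero set of $B$ has positive and finite $\cH^\varphi$ measure. Hence Theorem~\ref{t:Holder} is sharp, and Theorem~\ref{t:Var}(2) holds for $\beta<1$. For $\beta>2$ the whole path has finite $\beta$-variation, so no case is left out. The case $\beta=1$ shows that $B$ is strictly increasing on a set of non-$\sigma$-finite $\frac12$-dimensional measure, although this measure vanishes on the zero set and on the set of record times.

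\subsection*{Motivation and related results}
Our starting point is the following result.

\begin{theorem}[Balka and Peres \cite{BP}]
Let $\alpha>\frac12$ and $1\le\beta\le2$. Almost surely, $\dim A\le\frac12$ whenever $B|_A$ is $\alpha$-H\"older continuous, and $\dim A\le\frac\beta2$ whenever $B|_A$ has finite $\beta$-variation.
\end{theorem}

Angel, Balka, M\'ath\'e and Peres extended it to upper Minkowski dimension and to fractional Brownian motion. For Brownian motion their estimates, the best earlier ones that we know of, read as follows.

\begin{theorem}[Angel, Balka, M\'ath\'e and Peres \cite{ABMP}]\label{t:ABMP}
Almost surely, for all $A\subset[0,1]$ the number of intervals of length $r$ needed to cover $A$ is at most
\begin{enumerate}[(1)]
\item $r^{-1/2}\exp(O(\ell_2(r)^2))$ if $B|_A$ is $\alpha$-H\"older continuous for some $\alpha>\frac12$;
\item $r^{-\max\{1,\beta\}/2}\exp(O(\sqrt{\ell_1(r)\ell_2(r)}))$ if $B|_A$ has finite $\beta$-variation.
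\end{enumerate}
\end{theorem}

Bass and Burdzy \cite{BB1,BB2} showed that the local time of $B$ along a curve is bounded over the unit ball of $C^\alpha$ if $\alpha>\frac12$. In the discrete setting, Angel, Balka and Peres \cite{ABP} proved that the longest weakly increasing subsequence of an $n$-step simple random walk has expected length between $c\sqrt n\log n$ and $n^{1/2+o(1)}$.

Several of our tools come from earlier work. Covering by intervals of unusually large local time is the method of \cite{TW} and of Perkins \cite{P} for level sets. Uniform local time estimates are iterated over scales in \cite{ABMP,ABP,BB1}. For $\beta=1$ we approximate curves by polygons and bend segments at every scale, as in the matching theorem of Leighton and Shor \cite{LS}, see also \cite{OPW}. Our exponent $\frac32$ is twice their exponent $\frac34$. Our polygons are drawn in the coordinates (local time, height), in which A\"id\'ekon, Hu and Shi \cite{AHS} represent Brownian motion by a white noise. For $\beta>1$ the first reduction and the Cantor set used for $\beta=2$ are adapted from \cite{BP}, and the latter is combined with an estimate in the spirit of Taylor \cite{T}.

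\begin{question}
What are the exact gauges for fractional Brownian motion?
\end{question}

\section{Preliminaries}

Our gauges are extended by a constant away from $0$, so they are non-decreasing and doubling. Lebesgue measure is denoted by $|\cdot|$. The positive constants $c,C$ may change from line to line. We use the mass distribution principle and Frostman's lemma \cite{M}. The latter says that a compact set $A$ carries a measure $\mu$ of mass at least $c\cH^h_r(A)$ such that $\mu(J)\le h(|J|)$ for all intervals of length at most $r$.

Taking the closure of $A$ does not change $\Var^\beta(B|_A)$, so in the upper bounds $A$ will be compact. For Theorem~\ref{t:Var}(2) it suffices to find a compact $A\subset[0,\infty)$ with positive probability, by scaling and independence on disjoint intervals.

We work on $[0,T]$, where $T$ is an arbitrary integer. The meaning of ``large $n$'' may depend on $T$ and on the path, but the constants in the lemmas do not. Let $L^x(I)$ be the local time of $B$ at $x$ during $I$. We use the following standard tools, see \cite{RY}: Tanaka's formula
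$$L^x[s,t]=|B(t)-x|-|B(s)-x|-\int_s^t\sgn(B-x)\,dB,$$
the occupation formula, the local joint $\frac13$-H\"older continuity of local time, and the exponential inequality $\PP(M_\infty\ge a,\ \langle M\rangle_\infty\le v)\le e^{-a^2/2v}$ for stochastic integrals.

\begin{lemma}\label{l:unif}
Almost surely, for all large $n$, all intervals $I\subset[0,T]$ and all $x\in\R$ the following hold.
\begin{enumerate}[(a)]
\item If $4^{-n}\le\rho\le8$ and $|z-x|\le\rho$, then $|L^z(I)-L^x(I)|\le C\sqrt{n\rho L^x(I)}+Cn\rho$.
\item If $\rho=2^{-k}$ with $0\le k\le2n$, then $\{t\in I:|B(t)-x|\le\rho\}$ can be covered by $C(L^x(I)/\rho+n)$ intervals of length $\rho^2$.
\item For the same $\rho$, the interval $I$ contains at least $n^{-1/20}L^x(I)/\rho-Cn$ non-overlapping intervals $J$ such that $|J|\le C\rho^2\log n$ and $L^z(J)\ge c\rho\log n$ whenever $|z-x|\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
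Only levels in $[-n,n]$ matter. Each part uses a union bound over $e^{O(n)}$ events and the Borel--Cantelli lemma.

(a) Up to an error $2\rho$, the difference is a stochastic integral with quadratic variation at most $4\rho M$, where $M=\max_{|y-x|\le\rho}L^y(I)$. Apply the exponential inequality with $x$, $z$ and the endpoints of $I$ in $2^{-10n}\Z$, and with $v=2^j$, $|j|\le10n$. Rounding to this grid changes local times by less than $4^{-n}$. Thus $|L^z(I)-L^x(I)|\le C\sqrt{n\rho M}+Cn\rho$. Maximizing over $z$ gives $M\le2L^x(I)+Cn\rho$, and (a) follows.

By (a), in (b) and (c) we may assume that $x\in\rho\Z$, provided that we treat all levels within $2\rho$ of $x$.

(b) We may assume that $\min I\in\rho^2\Z$. Cover the visits to $[x-2\rho,x+2\rho]$ after $\min I$ greedily by intervals of length $\rho^2$. Given the past, each of them carries local time at least $\rho$ at $x$ with probability at least $c$. By Chernoff's bound we may assume that for all $j\ge Cn$ the first $j$ of them carry local time at least $cj\rho$. This gives (b).

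(c) Cut time by the inverse local time at $x$ into i.i.d.\ pieces of local time $\rho$. For suitable constants, a piece has duration at most $C\rho^2$ and local time at least $c\rho$ at all levels within $2\rho$ of $x$ with a probability $p>0$ independent of $\rho$. Group the pieces into blocks of $j=\lfloor c'\log n\rfloor$, where $p^j\ge n^{-1/30}$. By Chernoff's bound, any $r$ consecutive blocks among the first $8^n$ include at least $n^{-1/30}r/2-Cn$ blocks made only of such pieces. Finally, $I$ contains at least $L^x(I)/(j\rho)-2$ blocks.
\end{proof}

\begin{definition}
A \emph{curve} is a pair $(t,x)$, where $t\colon[0,1]\to[0,T]$ is an increasing homeomorphism and $x\colon[0,1]\to\R$ is $1$-Lipschitz. If $B(t(s))=x(s)$, then $t(s)$ is a \emph{contact time}. Define measures on $[0,1]$ by
$$\cL_k(U)=\sum_Q L^{x(\min Q)}(t(U\cap Q)),$$
where $Q$ runs over the dyadic intervals of level $k$, that is, of length $2^{-k}$.
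\end{definition}

Every compact $A\subset[0,T]$ with $\Var^1(B|_A)<1$ consists of contact times of a curve. Indeed, extend $B|_A$ to a function $f$ which is linear on the gaps of $A$ and constant before and after $A$. For any finite non-atomic measure $\mu$ on $[0,T]$ define $t(s)$ by
\begin{equation}\label{e:param}
s=\Var^1(f|_{[0,t]})+\eps(t+\mu[0,t]),
\end{equation}
where $\eps>0$ is chosen so that $t(1)=T$, and let $x(s)=f(t(s))$.

\begin{lemma}\label{l:stair}
Almost surely, for all large $n$, the following holds for every curve and every union $U$ of $N$ intervals. If $k,k'\le2n$, $m\ge1$ and $|k-k'|\le m$, then
$$\cL_{k'}(U)\le C\cL_k(U)+Cnm^2\big(|U|+N2^{-\min\{k,k'\}}\big).$$
The contact times in $t(U)$ can be covered by $C2^k\big(\cL_k(U)+n(|U|+N2^{-k})\big)$ intervals of length $4^{-k}$.
\end{lemma}

\begin{proof}
The dyadic intervals of level $i$ cut $U$ into at most $2^i|U|+2N$ pieces. By Lemma~\ref{l:unif}(a), $L^z(I)\le(1+1/m)L^x(I)+Cnm2^{-i}$ if $|z-x|\le2^{-i}$. Sum this over the pieces and iterate at most $m$ times. The second claim follows from Lemma~\ref{l:unif}(b).
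\end{proof}

Taking $k=0$ and $k'=m=n$ gives $\cL_n[0,1]\le Cn^3$, and hence the following.

\begin{corollary}\label{c:cover}
Almost surely, for all small $r$, every $A\subset[0,T]$ with $\Var^1(B|_A)<1$ can be covered by $Cr^{-1/2}\ell_1(r)^3$ intervals of length $r$.
\end{corollary}

\section{H\"older restrictions}

In this section we prove Theorem~\ref{t:Holder} and the case $\beta<1$ of Theorem~\ref{t:Var}. Both follow from a covering lemma, which will also be used for $\beta=1$.

\begin{lemma}[Covering Lemma]\label{l:thick}
Almost surely, for all large $n$, every curve and every dyadic interval $Q$ of level $n$, the contact times in $t(Q)$ can be covered by intervals $J$ such that $8^{-n}\le|J|\le2^{-n}$ and
$$\sum\varphi(|J|)\le C\big(\cL_n(Q)+n^{4/3}2^{-n}\big).$$
\end{lemma}

\begin{proof}
Let $m=\lfloor n^{1/10}\rfloor$, $\cL=\cL_{n+m}$ and $\Delta=2^{-n}+n^{-2}\cL(Q)$. Let $k_i=n+i\lceil2\log_2n\rceil$, and let $q$ be maximal with $k_{q+1}\le n+m$. Starting from $U_0=Q$, for $i=1,\dots,q$ we obtain $U_i$ by removing from $U_{i-1}$ non-overlapping intervals $P$ with
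\begin{equation}\label{e:thick}
|t(P)|\le C4^{-k_i}\log n,\qquad \cL(P)\ge c2^{-k_i}\log n.
\end{equation}
Consider step $i$ and let $k=k_i$. By \eqref{e:thick} for the earlier steps, $U_{i-1}$ has at most $1+2^{k_{i-1}}\cL(Q)\le2^k\Delta$ components. So the dyadic intervals of level $k$ cut it into at most $2^{k+1}\Delta$ pieces. Apply Lemma~\ref{l:unif}(c) with $\rho=2^{-k}$ to the image of each piece, and pull the resulting intervals back by $t$.

Choose $k'$ with $nm^2\le2^{k'-k}<2nm^2$, and discard the intervals that do not lie in a single dyadic interval of level $k'$. There are at most $2^{k'-n}$ of these. Each remaining $P$ has $\cL_{k'}(P)\ge c2^{-k}\log n$, and Lemma~\ref{l:stair} gives $\cL_{k'}(P)\le C\cL(P)+C2^{-k}$. So \eqref{e:thick} holds, and we remove all these intervals. Their number is at least $2^k(n^{-1/20}\cL_k(U_{i-1})-Cn^{6/5}\Delta)$. By Lemma~\ref{l:stair} we have $\cL_k(U_{i-1})\ge c\cL(U_{i-1})-Cn^{6/5}\Delta$, so
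$$\cL(U_i)\le(1-cn^{-1/20})\cL(U_{i-1})+Cn^{6/5}\Delta.$$
As $q\ge cn^{1/10}/\log n$, we obtain $\cL(U_q)\le Cn^{5/4}\Delta$.

By \eqref{e:thick}, the images of the removed intervals are covered at cost $\sum\varphi(|J|)\le C\cL(Q)$. Lemma~\ref{l:stair} at level $n+m$ covers the contact times in $t(U_q)$ at cost $C\sqrt{\log n}\,(\cL(U_q)+n\Delta)\le Cn^{4/3}\Delta$. The same lemma gives $\cL(Q)\le C\cL_n(Q)+Cn^{6/5}2^{-n}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Var}(1) for $\beta<1$]
Cutting $A$ into finitely many parts, we may assume that $\Var^1(B|_A)<1$. Take the curve \eqref{e:param} with $\mu=0$. We can cut $A$ into $O(2^{\beta n})$ consecutive parts with $\beta$-variation at most $2^{-\beta n}$, and therefore with $1$-variation at most $2^{-n}$. By Corollary~\ref{c:cover}, $O(2^{2n/3})$ further cuts make all diameters at most $2^{-n}$. Hence $t^{-1}(A)$ meets $O(2^{\gamma n})$ dyadic intervals of level $n$, where $\gamma=\max\{\beta,2/3\}<1$.

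Let $S_n$ be the total $\cL_n$ measure of these intervals. Lemma~\ref{l:unif}(a) yields
$$S_{n+1}\le(1+n^{-2})S_n+O(n^32^{(\gamma-1)n}),$$
so $(S_n)$ is bounded. By Lemma~\ref{l:thick}, $\cH^\varphi(A)\le C\sup_nS_n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Holder}]
Choose $\beta<1$ and $\gamma$ with $\frac12<\gamma<\alpha\beta$. By Theorem~\ref{t:ABMP}(1), an increasing sequence in $A$ has $O(2^{\gamma j})$ steps longer than $2^{-j}$, uniformly in the sequence. So $\sum_i(t_i-t_{i-1})^{\alpha\beta}$ is bounded over all such sequences. Thus $B|_A$ has finite $\beta$-variation, and the case just proved applies.
\end{proof}

\section{Restrictions of bounded variation}

Here we prove Theorem~\ref{t:Var} for $\beta=1$. Let
$$g(n)=n^{3/2}/\sqrt{\log\log n}.$$
The upper bound rests on the next proposition, where $Q_n(s)$ is the dyadic interval of level $n$ containing $s$.

\begin{proposition}\label{p:liminf}
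Almost surely, every curve satisfies
$$\int_0^1\liminf_{n\to\infty}\frac{2^n\cL_n(Q_n(s))}{g(n)}\,ds\le C.$$
\end{proposition}

We need two lemmas. The first says that integrals on different scales are almost orthogonal because of their sizes alone.

\begin{lemma}\label{l:branch}
Let $H_0,\dots,H_n$ be predictable processes with $|H_k|\le2$, let $v_k\ge0$ be numbers, and let $V=\sum v_k$. Let $M_k^*$ be the supremum of $|\int_s^tH_k\,dB|$ over all $s<t$ with $|\{u\le t:H_k(u)\ne0\}|\le v_k4^{-k}$. Then for $y\ge n\ge1$
$$\PP\Big(\sum_k2^kM_k^*>C\sqrt{Vy}\Big)\le e^{-y}.$$
\end{lemma}

\begin{proof}
For $i\ge0$ cut the first $v_k4^{-k}$ units of time in which $H_k\neq0$ into $2^i$ consecutive parts of equal measure. Let $M_{k,i}$ be the largest modulus of $\int H_k\,dB$ over one part. Then $M_k^*\le2\sum_iM_{k,i}$.

Fix $i$, and choose a part $P_k$ and a sign for each $k$. The integral of $\sum_k\pm2^kH_k\mathbf 1_{P_k}$ has quadratic variation at most
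$$8\sum_k\sum_{l\le k}2^{k+l}|P_k|\le16\cdot2^{-i}V.$$
There are $2^{(i+1)(n+1)}$ choices. So $\sum_k2^kM_{k,i}\le C\sqrt{2^{-i}(i+1)Vy}$ outside an event of probability $2^{-i-1}e^{-y}$. Now sum over $i$.
\end{proof}

Next we define a finite family of predictable line segments. Fix $n$ and an integer $\sigma\in[n^{0.9},n]$, and put $W=n^{3/2}$, $\delta=\sigma/W$ and $\eta_k=2^{-k}$.

\begin{definition}
A \emph{code} is a sequence $(x_k,y_k,w_k,a_k,\iota_k)_{0\le k\le N}$ with $N\le n$, $|x_0|\le n$, $a_0=\iota_0=0$ and
\begin{gather*}
x_k,y_k\in\delta\eta_k\Z,\qquad |y_k-x_k|\le2\eta_k,\qquad|x_k-x_{k-1}|\le2\eta_k,\\
w_k\in\sigma\Z\cap(0,5W],\qquad a_k\in\sigma\Z\cap[0,5W],\qquad\iota_k\in\{0,1\}.
\end{gather*}
Given a code, let $\tau_0=0$ and define
\begin{align*}
\tau_k&=\inf\{t\ge\tau_{k-1}:L^{x_{k-1}}[\tau_{k-1},t]\ge a_k\eta_k\},\\
J_k&=\{t\in[\tau_k,T]:L^{x_k}[\tau_k,t]\le w_k\eta_k\},\\
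f_k(a)&=x_k+(y_k-x_k)\min\{1,a/(w_k\eta_k)\},\qquad F_k(t)=f_k\big(L^{B(t)}[\tau_k,t]\big),\\
\Lambda_k(I)&=L^{x_k}(I)+\int_I\big(\sgn(B-x_k)-\sgn(B-F_k)\big)\,dB\quad\text{for intervals }I\subset J_k.
\end{align*}
\end{definition}

Thus $\Lambda_k$ plays the role of local time along a segment from height $x_k$ to height $y_k$. We compare this segment with the first or second half of the previous one, according as $\iota_k=0$ or $1$. That half goes from $\bar x_k=f_{k-1}(\iota_kw_{k-1}\eta_k)$ to $\bar y_k=f_{k-1}((\iota_k+1)w_{k-1}\eta_k)$. Define
\begin{align*}
q_k&=1+\frac{|w_k-w_{k-1}|+|a_k-\iota_kw_{k-1}|}{\sigma}+\frac{|x_k-\bar x_k|+|y_k-\bar y_k|}{\delta\eta_k}&&(k\ge1),\\
e_k&=2^k\sup_{I\subset J_k\cap J_{k-1}}|\Lambda_k(I)-\Lambda_{k-1}(I)|&&(k\ge1),\\
\omega_k&=2^k\sup_{I\subset J_k,\ |z-x_k|\le6\eta_k}\max\{|\Lambda_k(I)-L^{x_k}(I)|,\,|L^z(I)-L^{x_k}(I)|\}&&(k\ge0).
\end{align*}
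The suprema are over intervals, empty suprema are $0$, and $\omega_{-1}=0$.

\begin{lemma}\label{l:code}
Almost surely, for all large $n$, all $\sigma$ and all codes,
$$\max_k\omega_k\le n^{1.3},\qquad\sum_k\omega_k\le n^{1.8},\qquad\sum_ke_k\le C\sqrt\sigma\Big(n+\sum_kq_k\Big).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:unif}(a), $L^z(J_k)\le CW\eta_k$ for $|z-x_k|\le6\eta_k$, and restricting $z$ to $x_k+n^{-3}\eta_k\Z$ changes $\omega_k$ by $O(1)$. Up to $O(\eta_k)$, both differences in the definition of $\omega_k$ are stochastic integrals. By the occupation formula their integrands are non-zero for a time at most $CW\eta_k^2$ in $J_k$. There are $e^{O(n\log n)}$ ways to choose $\sigma$, a code, a set $S$ of indices and one such integrand for each $k\in S$. So Lemma~\ref{l:branch} and the Borel--Cantelli lemma give
$$\sum_{k\in S}\omega_k\le C\sqrt{\#S\cdot Wn\log n},$$
which implies the first two claims.

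By Tanaka's formula,
$$\Lambda_k(I)-\Lambda_{k-1}(I)=O(\eta_k)+\int_I\big(\sgn(B-F_{k-1})-\sgn(B-F_k)\big)\,dB.$$
We claim that the set of $t\in J_k\cap J_{k-1}$ where this integrand is non-zero has measure at most
\begin{equation}\label{e:area}
C(\sigma q_k+\omega_{k-1}+\omega_k)\eta_k^2.
\end{equation}
By the occupation formula, the map $t\mapsto(a,z)=(L^{B(t)}[\tau_k,t],B(t))$ sends Lebesgue measure on $[\tau_k,\infty)$ to area on $[0,\infty)\times\R$. If $t$ is in our set, then $z$ lies between $f_k(a)$ and $f_{k-1}(a+L^z[\tau_{k-1},\tau_k])$. In particular $|z-x_{k-1}|\le4\eta_k$ and $|z-x_k|\le6\eta_k$. Writing $w=w_{k-1}$, we get
$$a\le(w+\sigma q_k+\omega_k)\eta_k,\qquad|L^z[\tau_{k-1},\tau_k]-\iota_kw\eta_k|\le(\sigma q_k+2\omega_{k-1})\eta_k.$$
So the points with $a>w\eta_k$ have area at most \eqref{e:area}. On $[0,w\eta_k]$ the function $\bar f(a)=f_{k-1}(\iota_kw\eta_k+a)$ goes linearly from $\bar x_k$ to $\bar y_k$, so $|f_k-\bar f|\le(\delta+2\sigma/w)q_k\eta_k$ there. As $f_{k-1}$ is $(2/w)$-Lipschitz, the points with $a\le w\eta_k$ satisfy
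$$|z-\bar f(a)|\le\delta q_k\eta_k+4(\sigma q_k+\omega_{k-1})\eta_k/w.$$
Integrating over $a$ and using $\delta w\le5\sigma$ proves \eqref{e:area}.

The number of ways to choose $\sigma$, a code and integers $p_k\ge q_k$ with $\sum p_k=P$ is at most $n^CC^P$, since given $p_k$ there are $O(p_k^4)$ choices at step $k$. Apply Lemma~\ref{l:branch} to each choice, with $v_k=\sigma p_k$ and $y=C(n+P)$. The failure probabilities are summable over all choices, $P$ and $n$. By \eqref{e:area} we may then take $p_k=\lceil C(q_k+(\omega_{k-1}+\omega_k)/\sigma)\rceil$. This gives $\sum e_k\le C\sqrt\sigma(n+P)$ with $P\le C(n+\sum q_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:liminf}]
Fix a path satisfying Lemmas~\ref{l:unif} and \ref{l:code}, and fix a curve. In this proof $\E$ and $\|\cdot\|_2$ refer to Lebesgue measure on $s\in[0,1]$, with the dyadic filtration.

\emph{Coding the curve.} Let $n$ be large. Given $s$, let $Q_k=Q_k(s)$ and $I_k=t(Q_k)$, and define a code as follows. Let $x_k,y_k$ be the points of $\delta\eta_k\Z$ nearest to the values of $x$ at the left and right ends of $Q_k$. Let $\iota_k=0$ if $Q_k$ is a left half and $\iota_k=1$ otherwise. Let $a_k$ be the largest multiple of $\sigma$ with $a_k\eta_k\le L^{x_{k-1}}[\tau_{k-1},\min I_k]$. Let $w_k$ be the least positive multiple of $\sigma$ with $I_k\subset J_k$. Stop at the first level $N=N(s)$ such that $w_N>W$ or $N=n$. This is a code, as $w_0=\sigma$, $a_k\le2w_{k-1}$, and $w_k\le4w_{k-1}+Cn\le5W$ by Lemma~\ref{l:unif}(a).

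For $k\le N$ put
$$u_k=2^k\Lambda_k(I_k),\qquad d_k=2^k\Lambda_{k-1}(I_k)-u_{k-1},$$
and let $d_k=0$ for $k>N$. As $\Lambda_{k-1}$ is additive, $d_k$ takes opposite values on the two halves of $Q_{k-1}$. For $k\le N$ the definitions give
\begin{gather}
|u_k-u_{k-1}-d_k|\le e_k\le\omega_k+4\omega_{k-1},\label{e:step}\\
L^{x_k}[\tau_k,\min I_k]\le(\sigma+2\omega_{k-1})\eta_k,\qquad|w_k-u_k|\le2\sigma+2\omega_{k-1}+\omega_k.\label{e:wu}
\end{gather}
If $\iota_k=1$, then the image of the left half of $Q_{k-1}$ has $\Lambda_{k-1}$ value $(u_{k-1}-d_k)\eta_k$. Hence \eqref{e:step} and \eqref{e:wu} yield
$$|w_k-w_{k-1}|+|a_k-\iota_kw_{k-1}|\le C(\sigma+|d_k|+\omega_{k-2}+\omega_{k-1}+\omega_k).$$
Let $b_k$ be the mean slope of $x$ on $Q_k$ minus its mean slope on $Q_{k-1}$. These are martingale differences with $\sum\E b_k^2\le1$, and $|x_k-\bar x_k|+|y_k-\bar y_k|\le(C\delta+|b_k|)\eta_k$. We have now bounded every term of $q_k$. Summing \eqref{e:step} and using Lemma~\ref{l:code} and $u_0\le Cn^{1.3}$, we find an absolute constant $C_0$ such that
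\begin{equation}\label{e:drift}
u_N\le\sum_{k=1}^n(d_k+\eps|d_k|)+C\sqrt\sigma\Big(n+\frac1\delta\sum_{k=1}^n|b_k|\Big),\qquad\eps=C_0/\sqrt\sigma.
\end{equation}

\emph{A change of measure.} Fix $n_0$ and $M$. Let $Y_m$ be the minimum of $M$ and the numbers $2^k\cL_k(Q_k)/g(k)$ for $n_0\le k\le m$, and let $Y=\lim Y_m$. By monotone convergence it is enough to show that $\E Y\le C$. By \eqref{e:wu} and Lemma~\ref{l:code}, for large $n$
\begin{equation}\label{e:uN}
u_N\ge g(n)Y_n-Cn^{1.3}.
\end{equation}
Here we used the definition of $\omega_n$ if $N=n$, and $w_N>W\ge Mg(n)$ otherwise.

Take $n=j!$ and $n'=(j-1)!$. The quantities $\E(Y_{n'}-Y_n)+\sum_{n'<k\le n}\E b_k^2$ are summable in $j$, so they are at most $1/j$ for infinitely many $j$. Let $j\to\infty$ along these values, and choose $\sigma=\lceil2C_0^2n/\log j\rceil$. Then $n\sqrt\sigma\le Cg(n)$.

The positive martingale $Z_m=\prod_{k=1}^m(1-\eps\sgn d_k)$, where $\sgn0=0$, satisfies $\E Z_m^2\le e^{m\eps^2}$. Hence $\|Z_n\|_2\le j^{1/4}$ and $\|Z_{n'}-1\|_2\to0$. By the Cauchy--Schwarz inequality,
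\begin{gather*}
\E Z_nY_n\ge\E Z_{n'}Y_{n'}-j^{1/4}\sqrt{M/j}\ge\E Y-o(1),\\
\E Z_n\sum_{k\le n}|b_k|\le j^{1/4}\big(\sqrt{n'}+\sqrt{n/j}\big)=2\sqrt n\,j^{-1/4}=o(n\delta).
\end{gather*}
Moreover $\E Z_n(d_k+\eps|d_k|)=0$ for each $k$. Multiplying \eqref{e:drift} and \eqref{e:uN} by $Z_n$ and integrating gives $g(n)(\E Y-o(1))\le Cg(n)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Var}(1) for $\beta=1$]
First let $A\subset[0,T]$ and $\Var^1(B|_A)<1$. Let $\mu$ be a Frostman measure on $A$ for $h_1$ and some $r>0$, and take the curve \eqref{e:param}. Then $U\mapsto\mu(t(U))$ is absolutely continuous. As $h_1\le C\varphi/g(n)$ on $[8^{-n},2^{-n}]$, Lemma~\ref{l:thick} yields for large $n$
$$2^n\mu(t(Q_n(s)))\le C\big(2^n\cL_n(Q_n(s))+n^{4/3}\big)/g(n).$$
By Lebesgue's differentiation theorem and Proposition~\ref{p:liminf} we obtain $\mu(A)\le C$. Thus $\cH^{h_1}(A)\le C$, where $C$ does not depend on $T$. For general $A$, apply this to the Brownian motions $a^{-1}B(a^2\,\cdot)$ with $a$ rational. We get $\cH^{h_1}(A)=a\cH^{h_1}(a^{-2}A)\le Ca$ whenever $a>\Var^1(B|_A)$.
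\end{proof}

We turn to the construction of a large increasing restriction. Fix a mesh $\zeta>0$. For $z\in\{0,\zeta,2\zeta,\dots\}$ let $\tau^z$ be the right-continuous inverse local time at $z$, and let $X_z(a)=L^{z+\zeta}[0,\tau^z(a)]$. By excursion theory \cite[Chapter~XII]{RY}, the $X_z$ are independent compound Poisson processes with rate $1/(2\zeta)$ and exponential jumps of mean $2\zeta$.

\begin{definition}
Let $Q=[x,y]$ have its endpoints and midpoint on the grid. The \emph{ascent} of $Q$ from time $S$ with \emph{demand} $u\colon Q\to(0,\infty)$ is defined by $S(x)=S$ and
$$S(z+\zeta)=\tau^z\big(Z(z)+u(z)\zeta\big),\qquad\text{where }Z(z)=L^z[0,S(z)].$$
It \emph{ends} at $S(y)$. A \emph{straight} ascent has constant demand $u$. If $u>\sigma$, the corresponding \emph{$\sigma$-bent} ascent has demand $u+\sqrt\sigma+\sigma$ below the midpoint of $Q$, and $u+\sqrt\sigma-\sigma$ elsewhere.
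\end{definition}

Note that $Z(z+\zeta)=X_z(Z(z)+u(z)\zeta)$. Our starting times will be $S=0$ if $x=0$, and otherwise $S=\tau^{x-\zeta}(a)$ with $a$ determined by $(X_z)_{z<x}$.

\begin{lemma}\label{l:bend}
Conditionally on $(X_z)_{z<x}$ the following hold.
\begin{enumerate}[(a)]
\item If $\sigma$ and $|Q|/\zeta$ exceed an absolute constant, then the $\sigma$-bent ascent ends no later than the straight one with probability at least $0.15$.
\item For the straight ascent, $\PP\big(L^y[S,S(y)]\le u|Q|/6\big)\le e^{-u/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $|Q|=1$, and measure heights from $x$.

(a) Let $D(z)$ be the value of $Z(z)+u(z)\zeta$ for the bent ascent minus its value for the straight one. We need $D(1-\zeta)\le0$. The law of $D$ depends only on $\sigma$ and $\zeta$. Write $D=m+M$, where $m$ is the accumulated difference of the demands. Then
$$m(z)=\sigma\min\{z,1-z\}+O(\sqrt\sigma+\sigma\zeta),\qquad m(1-\zeta)=\sqrt\sigma,$$
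and $M$ is a martingale. Its increments have conditional variance $4\zeta|D|$ and conditional fourth moment $O(\zeta^2D^2+\zeta^3|D|)$. It follows that $\sup_z\E M(z)^2\le C\sigma$. Let $\sigma\to\infty$ and $\zeta\to0$. The sum of the conditional variances divided by $\sigma$ tends to $4\int_0^1\min\{z,1-z\}\,dz=1$ in $L^1$, and the fourth moments add up to $O(\zeta\sigma^2)$. By the martingale central limit theorem, $\PP(D(1-\zeta)\le0)\to\PP(B(1)\le-1)>0.158$.

(b) The chain $V(z)=L^z[S,S(z)]$ starts at $0$ and moves from $V$ to a copy of $X_z(V+u\zeta)$. Iterating $\E e^{-\theta X_z(a)}=e^{-a\theta/(1+2\zeta\theta)}$ gives
$$\E e^{-V(1)}=\exp\Big(-\sum_{i=1}^{1/\zeta}\frac{u\zeta}{1+2i\zeta}\Big)\le e^{-u/3}.$$
Now use Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Var}(2) for $\beta=1$]
Let $K=1024$ and $\sigma_k=\kappa k/\log\log k$. We choose $\kappa$ small, then $k_0$ large, and then $u_*$ large. In this proof an interval of level $k$ is a $K$-adic subinterval of length $K^{-k}$ of the \emph{root} $[0,K^{-k_0}]$.

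\emph{The construction.} Fix $n>k_0$ and let $\zeta=K^{-2n}$. Each $Q$ of level $k\le n$ receives a starting time and a constant demand $u_Q$. Let $I_Q$ be the time interval occupied by its straight ascent. The root receives $0$ and $u_*$.

If $u_Q>\sigma_k$ and the $\sigma_k$-bent ascent of $Q$ ends no later than the straight one, select the bent ascent. Otherwise select the straight one. The $K$ children of $Q$ take their starting times and demands from the selected ascent. So their time intervals are non-overlapping subintervals of $I_Q$, ordered by height. Put $\chi_Q=1$ if the bent ascent is selected or $u_Q\le\sigma_k$, and $\chi_Q=0$ otherwise.

Let $m_k=\lceil2\log_Kk\rceil$. We claim that for some $T$ independent of $n$, with probability at least $\frac12$, the following hold for all $k\le n$:
\begin{enumerate}[(i)]
\item in every interval of level $k-m_k\ge k_0$, at least one tenth of the descendants of level $k$ have $\chi_Q=1$;
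\item $L^{\max Q}(I_Q)\ge u_Q|Q|/6$ whenever $Q$ has level $k$ and $u_Q\ge k^{4/3}$;
\item all $I_Q$ lie in $[0,T]$.
\end{enumerate}
For (i), let $R=K^{m_k}\ge k^2$. Fix the interval, and prescribe the selections at it, at its ancestors, and at its descendants of level less than $k$. There are at most $(2K)^k2^{R/(K-1)}$ possibilities. For each of them, run the prescribed ascents and reveal the $X_z$ from below. By Lemma~\ref{l:bend}(a), the number of $Q$ with $\chi_Q=1$ dominates a binomial variable with parameters $R$ and $0.15$. It is less than $R/10$ with probability at most $e^{-R/200}$, and the union bound is summable in $k$. For (ii), use Lemma~\ref{l:bend}(b) and a union bound over the $(2K)^k$ choices of $Q$ and of the selections at its ancestors. For (iii), note that at the end of the straight ascent of the root the local time at $K^{-k_0}$ has mean $u_*K^{-k_0}$. So these end times are tight.

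\emph{Growth of the demand.} Fix a path satisfying (i)--(iii), and let $s$ be uniform in the root. Let $u_k,\chi_k$ belong to the interval of level $k$ containing $s$. Let $\epsilon_k=1$ if $s$ is in the lower half of this interval, and $\epsilon_k=-1$ otherwise. As long as $u_k>\sigma_k$, we have
$$u_{k+1}-u_k=\chi_k(\sqrt{\sigma_k}+\epsilon_k\sigma_k).$$
We show that with probability at least $\frac12$ in $s$, for all $k_0\le j\le n$,
\begin{equation}\label{e:growth}
\Big|\sum_{k<j}\chi_k\epsilon_k\sigma_k\Big|\le C\kappa g(j)+C',\qquad\sum_{k<j}\chi_k\sqrt{\sigma_k}\ge c\sqrt\kappa\,g(j)-C'.
\end{equation}
Here $c,C$ are absolute and $C'$ depends only on $\kappa$ and $k_0$.

The first sum is a martingale, and $\sigma_j\sqrt{j\log\log j}=\kappa g(j)$. So the first bound follows from the maximal Azuma inequality applied up to each power of $2$. For the second, let $\bar\chi_k$ be the conditional expectation of $\chi_k$ given the interval of level $k-m_k$. By (i), $\bar\chi_k\ge1/10$. The variable $\chi_k-\bar\chi_k$ is orthogonal to those of index at most $k-m_k$. Hence $\sum_{k<j}(\chi_k-\bar\chi_k)\sqrt{\sigma_k}$ has second moment $O(j^2\log j)$. Apply Chebyshev's inequality with threshold $j^{1.2}$ along the powers of $2$, and use monotonicity in between. This proves \eqref{e:growth}.

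Choose $\kappa$ so that $c_1=c\sqrt\kappa-C\kappa>0$. Choose $u_*$ so that $u_*+c_1g(j)-2C'$ exceeds $\sigma_j$, $j^{4/3}$ and $c_1g(j)$ for all $j\ge k_0$. By induction, \eqref{e:growth} implies that $u_j$ exceeds these three numbers too. Call an interval \emph{successful} if it and all its ancestors satisfy
\begin{equation}\label{e:success}
L^{\max Q}(I_Q)\ge c_1g(k)K^{-k}/6,\qquad k\text{ the level of }Q.
\end{equation}
By (ii), the successful intervals of each level $k\le n$ cover at least half of the root.

With probability at least $\frac12$ this happens for infinitely many $n$. Pass to a subsequence along which all $I_Q$ converge. The limits are nested and ordered in the same way. As \eqref{e:success} is a closed condition, the successful intervals now cover half of the root at every level. Let $G$ be the set of points which lie in successful intervals of all levels, so $|G|>0$. For all but countably many $s\in G$ the intervals $I_Q$ with $s\in Q$ shrink to a point $t(s)$. Off this countable set, $t$ is continuous and increasing, and $B(t(s))=s$ by \eqref{e:success}.

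\emph{The measure of the set.} Let $r_k=(c_1g(k)K^{-k}/6)^2/(C_1\log k)$, and call a successful $Q$ of level $k$ \emph{short} if $|I_Q|<r_k$. Mark the interval $[ir_k,(i+2)r_k]$ if it carries local time at least $\sqrt{C_1r_k\log k}$ at some level. If $Q$ is short, then $I_Q$ lies in a marked interval. The maximal local time has a Gaussian tail \cite{K}, so for large $C_1$ an interval is marked with probability at most $k^{-20}$. Hence, almost surely, for large $k$ any $k^{20}$ consecutive intervals in $[0,T+1]$ include at most $Ck$ marked ones.

For each short $Q$ choose a time in $I_Q$ at which $B=\max Q$. Then $B$ is increasing on the chosen times. By Corollary~\ref{c:cover} with $r=k^{20}r_k\ge k^{20}K^{-2k}$, these times meet at most $Ck^{-6}K^k$ marked intervals. By L\'evy's modulus of continuity, $B$ oscillates by at most $Ck^2K^{-k}$ on each of these. So there are at most $Ck^{-4}K^k$ short intervals of level $k$.

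By the Borel--Cantelli lemma, there is a compact $G'\subset G$ of positive measure which avoids the countable exceptional set and all short intervals of large level. Let $A=t(G')$, and let $\mu$ be the image of Lebesgue measure on $G'$. Then $B|_A$ is strictly increasing. If $k$ is large and $r_{k+1}\le|J|<r_k$, then $J$ meets at most two intervals $I_Q$ such that $Q$ has level $k$ and meets $G'$. So $\mu(J)\le2K^{-k}\le Ch_1(r_{k+1})\le Ch_1(|J|)$, and $\cH^{h_1}(A)>0$.
\end{proof}

\section{Restrictions of finite $\beta$-variation}

It remains to prove Theorem~\ref{t:Var} for $1<\beta\le2$. Write $h=h_\beta$. Constants may now depend on $\beta$. The triple logarithm comes from the next lemma, which says that a restriction with small jumps cannot rise without moving fast somewhere.

\begin{definition}
Given $c_0>0$, call a compact set $E$ \emph{$m$-admissible} if $B$ changes by less than $2^{-m}$ across each gap of $E$, and
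$$|B(t)-B(s)|^2\le c_0|t-s|\log m\quad\text{for all }s,t\in E\text{ with }|B(t)-B(s)|\ge2^{-m}.$$
\end{definition}

\begin{lemma}\label{l:rigid}
For every $\theta>0$ there is a $c_0>0$ such that for all large $m$
$$\PP\big(\exists\ m\text{-admissible }E\subset[0,1]\text{ with }\diam B(E)>\theta\big)\le\theta.$$
\end{lemma}

\begin{proof}
By symmetry and a union bound over finitely many $x\in(\theta/4)\Z$, it is enough to consider the event that some admissible $E$ contains $a<b$ with $B(a)<x-\theta/4$ and $B(b)>x+\theta/2$. We show that its probability tends to $0$ as $m\to\infty$ and then $c_0\to0$.

Let $\zeta=2^{-m}$ and $\lambda=c_0\log m$. For $-1\le i\le\theta/(2\zeta)$ let $t_i$ be the first point of $E$ after $a$ with $B\ge x+i\zeta$. Then $B(t_i)<x+(i+1)\zeta$. For $i\ge0$ choose $s_i\in(t_{i-1},t_i]$ with $B(s_i)=x+i\zeta$. For $i<j$, admissibility gives $s_j-s_i\ge t_{j-1}-t_i\ge((j-i-2)_+\zeta)^2/\lambda$.

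Let $\tau_0$ be the hitting time of $x$. Let $\tau_j$ be the first visit to $x+j\zeta$ such that
\begin{equation}\label{e:space}
\tau_j-\tau_i\ge((j-i-2)_+\zeta)^2/\lambda\quad\text{for all }i<j.
\end{equation}
These are stopping times, and on our event $\tau_j\le s_j\le1$ for $j\le\theta/(2\zeta)$. Define a Brownian motion $\widetilde B=\int H\,dB$, where $H=1$ before $\tau_0$ and $H=\sgn(x+j\zeta-B)$ on $(\tau_{j-1},\tau_j]$. By Tanaka's formula, $\widetilde B(\tau_j)=\max_{[\tau_0,\tau_j]}\widetilde B$.

Call $j$ \emph{fast} if $\widetilde B(\tau_j+r)-\widetilde B(\tau_j)\ge\frac12\sqrt{r\log m}$ for some $r\in[\zeta,1]$. This has probability $1-o(1)$. Indeed, the roughly $m/\log_2m$ increments over $\tau_j+[m^{-i-1},m^{-i}]$ with $m^{-i}\ge\zeta$ are independent, and each exceeds $\sqrt{m^{-i}\log m}$ with probability $m^{-1/2-o(1)}$. For the least such $i$, the increment over $\tau_j+[0,m^{-i-1}]$ is negligible with high probability. So, with probability $1-o(1)$, at least half of the indices $j\le\theta/(2\zeta)$ are fast.

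If $j$ is fast, then by \eqref{e:space} the interval $[\tau_j,\tau_j+r]$ contains at most $2\sqrt{\lambda r}/\zeta$ of the $\tau_i$. This is at most $4\sqrt{c_0}/\zeta$ times the increase of $\max_{[\tau_0,\cdot]}\widetilde B$ on that interval. Selecting disjoint such intervals greedily from the left, we obtain $\theta/4\le4\sqrt{c_0}\diam\widetilde B[0,2]$. The probability of this inequality tends to $0$ with $c_0$.
\end{proof}

\begin{proposition}\label{p:null}
Let $1<\beta\le2$. There is a $c_1>0$ such that, almost surely, $\cH^h(E)=0$ for every compact $E\subset[0,1]$ for which $\Var^\beta(B|_E)<\infty$ and $|B(t)-B(s)|\le c_1h(|t-s|)^{1/\beta}$ for all sufficiently close $s,t\in E$.
\end{proposition}

\begin{proof}
We use $K$-adic intervals, and $I_k(t)$ denotes the one of level $k$ containing $t$. Let $\pi$ be the unit mass distribution that splits the mass of each interval equally among those of its children which meet $E$.

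\emph{Case $\beta<2$.} Choose $\gamma>\frac12$ and $\eps>0$ with $\gamma+4\eps<\beta/2$. Consider the number of children of $[0,1]$ in which $B$ visits a given strip of height $2K^{-1/2}$. From any starting point its mean is $O(\sqrt K)$. By the strong Markov property it exceeds $K^\gamma$ with probability at most $2\exp(-cK^{\gamma-1/2})$. Fix a large $K$ with $K^\eps>4$, sum over the strips, and apply Lemma~\ref{l:rigid} with $\theta=K^{-1/\eps}/2$. We get a $c_0$ such that for large $m$
\begin{equation}\label{e:bad}
\PP(\text{some $m$-admissible subset of $[0,1]$ meets more than $K^\gamma$ children})\le K^{-1/\eps}.
\end{equation}

Let $m_k=\lfloor\frac1{10}\log_2k\rfloor$. Call $k$ \emph{bad} for $t$ if, after Brownian scaling of $I_k(t)$ to $[0,1]$, the closure of a component of $I_k(t)\setminus I_{k+1}(t)$ contains an $m_k$-admissible set meeting more than $K^\gamma$ children. For fixed $t$ these events are independent, since they depend on increments over non-overlapping intervals. By \eqref{e:bad}, more than $2\eps n$ of the levels $k<n$ are bad with probability $O(4^nK^{-2n})$. There are $K^n$ choices of $I_n(t)$. So, almost surely, for every $t$ the bad levels have upper density at most $2\eps$.

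Let $c_1=\sqrt{c_0/2}$ and suppose that $\cH^h(E)>0$. Let $\mu\ne0$ be a Frostman measure on $E$. Let $\mathcal G_k$ be the family of intervals of level $k$ containing a gap of $E$ across which $B$ changes by at least $\rho_k=k^{-1/10}K^{-k/2}$. Then $\sum_k\rho_k^\beta\,\#\mathcal G_k\le C\Var^\beta(B|_E)$. As $h(K^{-k})\le C\sqrt k\,\rho_k^\beta$, we get $\sum_kk^{-1/2}\mu(\bigcup\mathcal G_k)<\infty$. Hence for $\mu$-almost every $t$ the levels with $I_k(t)\in\mathcal G_k$ have density zero.

Let $k$ be large. If $s,s'\in E$ and $|B(s)-B(s')|\ge\rho_k$, then $|s-s'|\ge K^{-2k}$, and $\ell_3(K^{-2k})\le2\log m_k$. So if $I_k(t)\notin\mathcal G_k$, then the part of $E$ in any closed subinterval of $I_k(t)$ is $m_k$-admissible after scaling. If in addition $k$ is not bad for $t$, then $E$ meets at most $3K^\gamma$ children of $I_k(t)$. Thus for $\mu$-almost every $t$ and all large $n$
$$\pi(I_n(t))\ge(3K^\gamma)^{-n}K^{-3\eps n}\ge K^{-(\gamma+4\eps)n}.$$
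So $\mu$ is carried by a set of dimension less than $\beta/2$, a contradiction.

\emph{Case $\beta=2$.} Let $K=8$, $c_1=\frac14$ and $r=8^{-k-1}$. Take the first three consecutive children of $I_k(t)$ which are all different from $I_{k+1}(t)$. Call $k$ \emph{porous} for $t$ if $B$ oscillates by at most $\sqrt r$ on the outer two, and increases by at least $(2+\frac12\sqrt{\log k})\sqrt r$ across the middle one. For large $k$ this has probability at least $k^{-1/4}$, and it prevents $E$ from meeting both outer children. For fixed $t$ these events are independent.

So the probability that fewer than $\sqrt n$ levels $k<n$ are porous is at most $e^{-\sqrt n}$ for large $n$. Almost surely, for large $n$ this happens for at most $n^2e^{-\sqrt n}8^n$ intervals of level $n$. Every other interval of level $n$ meeting $E$ has $\pi$-mass at least $c\,8^{-n}(8/7)^{\sqrt n}$, where $c$ depends on $E$. Hence $E$ meets $O(8^n(7/8)^{\sqrt n})$ intervals of level $n$, and $\cH^h(E)=0$.
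\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Var}(1) for $\beta>1$]
Let $\nu$ be the Stieltjes measure of the function $t\mapsto\Var^\beta(B|_{A\cap(-\infty,t]})$. Then $|B(t)-B(s)|^\beta\le\nu[s,t]$ for $s<t$ in $A$. By the $5r$-covering theorem, the set of $t$ with
$$\limsup_{r\to0}\nu[t-r,t+r]/h(r)\ge c_1^\beta$$
has $\cH^h$ measure at most $C\Var^\beta(B|_A)$. The rest of $A$ is a countable union of sets whose closures satisfy the assumptions of Proposition~\ref{p:null}.
\end{proof}

Finally we show that these bounds are attained. For $\beta=2$ a deterministic set works.

\begin{proof}[Proof of Theorem~\ref{t:Var}(2) for $\beta=2$]
Let $A$ be the symmetric Cantor set whose $n$th generation consists of $2^n$ intervals of length $\gamma_n=2^{-n}/\log(n+e)$, and let $\mu$ be its natural measure. As $h(\gamma_n)\asymp2^{-n}$, we have $\mu(J)\le Ch(|J|)$, so $\cH^h(A)>0$.

Let $R$ be the sum of $(\diam B(I))^2$ over those intervals $I=[i2^{-n},(i+2)2^{-n}]$, $0\le i<2^n$, $n\ge0$, for which this number exceeds $Ch(2^{-n})$. For large $C$, Gaussian tails give $\E R<\infty$. Any non-overlapping intervals $[s_i,t_i]\subset[0,1]$ satisfy
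$$\sum|B(t_i)-B(s_i)|^2\le C\sum h(t_i-s_i)+4R.$$
The sum $R'$ of the squared increments of $B$ across the gaps of $A$ has mean $1$. For $s<t$ in $A$ let $(a,b)$ be the gap of the earliest generation between them. Then $h(a-s)\le C\mu[s,a]$ and $h(t-b)\le C\mu[b,t]$. Splitting each increment in this way gives $\Var^2(B|_A)\le C(1+R+R')<\infty$.
\end{proof}

From now on $1<\beta<2$. A \emph{crossing} of level $k$, or of \emph{height} $2^{-k}$, is an interval $[a,b]$ such that $|B(b)-B(a)|=2^{-k}$ and $B$ lies strictly between these two values on $(a,b)$. Properties of crossings are defined after translating and reflecting the path so that it goes from $0$ to $2^{-k}$. A \emph{standard} crossing has the law of a three-dimensional Bessel process run from $0$ until it hits $2^{-k}$. A \emph{loop} of height $\rho$ is an excursion below some value, its \emph{base}, with depth in $[\rho,2\rho)$. We use the following consequences of Williams' decompositions, see \cite[Chapters~VII and~XII]{RY}.

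\begin{fact}\label{f:W}
A loop of height $\rho$ begins and ends with a crossing of height $\rho$. Under the excursion measure these two are independent and standard. Each step of the walk that a standard crossing induces on a finer dyadic lattice ends with a crossing, which we call a \emph{subcrossing}. Given the walk, the subcrossings are independent and standard.
\end{fact}

We will choose constants $C_1$, $K=2^p$, $\eps$ and $k_0$, in this order. For $k\ge k_0$ let $\lambda_k$ be the least power of $2$ which is at least $C_1\log\log k$, and let
$$m_k=\lceil3\log_2k/(\beta-1)\rceil,\qquad M_k=(\log\log k)^{\beta-1}2^{-\beta k}.$$

\begin{definition}
Fix $n>k_0$. We define good and passable crossings by downward induction on the level. A crossing of level $k>n$ is \emph{good} if its duration is at least $\eps4^{-k}$. A loop is good if its two crossings are good.

A crossing of level $k$ is \emph{passable} if it contains a family of disjoint good loops, with bases non-decreasing in time, of the following form. For each dyadic interval $D\subset[0,2^{-k}]$ with $|D|\ge2^{-k-m_k}$ the family has $\lambda_k/64$ loops of height $|D|/\lambda_k$ based in the closed second quarter of $D$. We call these the loops of $D$.

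A crossing of level $k\le n$ is \emph{good} if it has at most $K^3$ subcrossings of level $k+p$, all of them are passable and have duration at least $\eps4^{-k}$, and at least $2K^\beta+2$ of them are good.
\end{definition}

These are analytic, hence universally measurable, properties of the path.

\begin{lemma}\label{l:good}
The constants can be chosen independently of $n$ so that a standard crossing of any level $k\ge k_0$ is good with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Assume the claim for all levels greater than $k$, and write $\lambda=\lambda_k$ and $m=m_k$. We first show that a standard crossing of level $k$ fails to be passable with probability at most $Cm^2e^{-c\lambda}$.

Rescale its height to $1$, and collect the good loops among the excursions below the running maximum. When we reach the midpoint $y$ of an interval $D$, we check whether $D$ has enough loops. If not, we wait at level $y$ and collect excursions below $y$ until it has. Then we restart the running maximum from $y$. The procedure succeeds unless the path hits $1$ while we wait.

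Let $\rho=|D|/\lambda$. The excursions below the running maximum form a Poisson process, whose intensity is the Brownian one restricted to excursions avoiding $0$. In the second quarter of $D$, good loops of height $\rho$ therefore have intensity at least $1/(8\rho)$. So their expected number is at least $\lambda/32$, and we wait for $D$ with probability at most $e^{-c\lambda}$. Per unit of local time at $y$, such loops arrive at rate at least $1/(16\rho)$, and excursions reaching $1$ arrive at rate $1/(2y(1-y))$. So a wait fails with probability at most $|D|/(y(1-y))$. The sum of these numbers over all $D$ is $O(m^2)$, which proves the bound. For large $C_1$ it tends to $0$ as $k\to\infty$.

The number of subcrossings divided by $K^2$ converges in law to a positive finite variable as $K\to\infty$. By Fact~\ref{f:W} and the induction hypothesis, for large $K$ the two counting conditions in the definition of a good crossing hold with probability at least $0.8$. Choose $\eps$ so that $K^3$ subcrossings all satisfy the duration condition with probability at least $0.9$. This also settles the levels $k>n$. Choose $k_0$ so that $K^3$ subcrossings are all passable with probability at least $0.9$. The lemma follows by downward induction.
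\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Var}(2) for $1<\beta<2$]
The first crossing of level $k_0$ from the value $0$ is standard. By Lemma~\ref{l:good}, with probability at least $\frac12$ it is good for infinitely many $n$. Fix such an $n$. The constants below may depend on $C_1,K,\eps$, but not on $k_0$ or $n$.

\emph{A tree of intervals.} We build a tree of good crossings and good loops, in which a crossing $v$ of level $k$ has a mass $\mu(v)\in[M_k,2M_k]$. The root is our crossing, with mass $M_{k_0}$. Crossings of level greater than $n$ are leaves. The children of a loop of height $2^{-j}$ are its two crossings, each of mass $M_j$.

Let $v$ be a crossing of level $k\le n$. Its children are the following. First, take $\lfloor2\mu(v)/(3M_{k+p})\rfloor\le2K^\beta$ good subcrossings, other than the first and the last subcrossing. Call the remaining subcrossings \emph{passages}. Second, take the loops which witness that the passages are passable. Write $\lambda=\lambda_{k+p}$ and $d_0=2^{-k-p-m_{k+p}}$. Then, for $|D|\ge d_0$,
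\begin{equation}\label{e:loops}
\text{each loop of $D$ has mass $\asymp|D|^\beta/\lambda$ and duration at least $c|D|^2/\lambda^2$.}
\end{equation}
So the loops of $D$ have total mass $\asymp|D|^\beta$. As $\beta>1$, all the loops together have mass at most $C2^{-\beta k}=o(M_k)$. Divide the rest of $\mu(v)$ equally among the chosen subcrossings. For large $K$ and $k_0$ each receives a mass in $[M_{k+p},2M_{k+p}]$.

Spread the mass of each leaf uniformly over it. This defines a measure $\mu=\mu_n$. Let $A_n$ be the set of endpoints of all nodes. As $\beta-1<\beta/2$, every node satisfies
\begin{equation}\label{e:node}
(\diam B(v))^\beta\le C\mu(v),\qquad\mu(v)\le Ch(|v|).
\end{equation}

The \emph{gaps} of a node which is not a leaf are the components left after removing its children. Give the weight $d_0^\beta$ to each gap of a crossing, and the weight $0$ to the gap of a loop. Let $\nu(J)$ be $\mu(J)$ plus the total weight of the gaps contained in $J$. The gaps of a crossing $v$ of level $k$ have total weight at most $C\lambda2^{-(\beta-1)m_k}2^{-\beta k}\le Ck^{-2}\mu(v)$. Crossings of the same level in the tree do not overlap, so $\nu(\R)\le C$. We will prove that
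\begin{equation}\label{e:goal}
|B(t)-B(s)|^\beta\le C\nu[s,t]\ \text{ for }s<t\text{ in }A_n,\qquad\mu[s,t]\le Ch(t-s)\ \text{ for all }s<t.
\end{equation}

\emph{Runs.} A \emph{run} of a node $v$ is a closed interval $R=[a,b]$ made of consecutive children and gaps of $v$. We claim the following.
\begin{enumerate}[(R1)]
\item $|B(b)-B(a)|^\beta\le C\nu(R)$.
\item $\mu(R)\le Ch(|R|)$.
\item If $R$ is the non-degenerate run between a child $w$ and an end of $v$, then $(\diam B(w))^\beta\le C\nu(R)$, and either $\mu(R)=0$ or $\mu(w)\le Ch(|R|)$.
\end{enumerate}
If $v$ is a loop, these follow from \eqref{e:node}, since $B$ takes equal values at the ends of its gap. So let $v$ be a crossing of level $k$.

For (R1), the increment over $R$ is the sum of the increments over its intersections with at most $K^3$ subcrossings. For a subcrossing which is a child, use \eqref{e:node}. In a passage let the increment have modulus $\Delta>0$. If $\Delta\ge4d_0$, then $R$ contains all loops of some $D$ with $|D|\ge\Delta/4$, so $\mu(R)\ge c\Delta^\beta$. Otherwise $R$ contains a gap, whose weight is at least $c\Delta^\beta$.

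For (R2), if $|R|\ge\eps4^{-k}$ then $\mu(R)\le2M_k\le Ch(|R|)$. Otherwise all children in $R$ are loops, and we may treat each passage separately. Put $\rho=\sqrt{\lambda|R|}$, so that $\rho^\beta\le Ch(|R|)$. By \eqref{e:loops}, if $R$ contains all loops of $D$ then $|D|\le C\rho$. Hence the bases of the loops in $R$ span an interval of length at most $C\rho+4d_0$. For $d_0\le d\le\rho$, the loops in $R$ with $|D|=d$ thus come from $O(\rho/d)$ intervals $D$, and have mass $O(\rho d^{\beta-1})$. The sum over dyadic $d$ is $O(\rho^\beta)$. For a loop with $|D|>\rho$, the ratio of mass to duration is at most $C\lambda\rho^{\beta-2}$ by \eqref{e:loops}. These loops contribute at most $C\lambda\rho^{\beta-2}|R|=C\rho^\beta$.

For (R3), if $w$ is a subcrossing, then $R$ contains the first or the last passage. So $|R|\ge\eps4^{-k}$ and $\mu(R)\ge c2^{-\beta k}$, which is enough. Now let $w$ be a loop of $D$. If $|D|\ge4d_0$, then $R$ contains all loops of the first or of the last quarter of $D$. So $\mu(w)\le C\mu(R)$, and we use \eqref{e:node} and (R2). If $|D|<4d_0$, then every child of $v$ has mass at least $c\mu(w)$ and every gap has weight at least $c\mu(w)$. We conclude in the same way.

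\emph{Proof of \eqref{e:goal}.} If $s,t$ lie in one leaf, use \eqref{e:node} and the fact that $h(r)/r$ is non-increasing. Next let $t$ be the right end of a node $v$ containing $s$. If $s$ is in no child of $v$, use (R1) and (R2). Otherwise let $w$ be the child containing $s$, and let $R$ be the run from $w$ to $t$. The first inequality follows from (R1) and (R3) unless $R$ is a point. The second follows from (R2) and (R3) unless $\mu(R)=0$. In these exceptional cases we replace $v$ by $w$ and $t$ by $\max w$, with no loss in the constant, and repeat. The case where $s$ is the left end of a node containing $t$ is symmetric. In general, take the smallest node containing $[s,t]$. Then $[s,t]$ splits into a run and at most two intervals, each of which is of the kind just treated or is part of a gap. The latter have no mass, and do not occur when $s,t\in A_n$. This proves \eqref{e:goal}.

By \eqref{e:goal}, $\Var^\beta(B|_{A_n})\le C$. Along a subsequence, $A_n$ converges to a compact set $A$ in the Hausdorff metric, and $\mu_n$ converges weakly to a measure $\mu$ of mass $M_{k_0}$. By continuity, $\Var^\beta(B|_A)\le C$ and $\mu(J)\le Ch(|J|)$ for all intervals $J$. As $B$ is constant on no interval, the durations of the leaves tend to $0$ uniformly. Hence $\mu$ is carried by $A$, and $\cH^h(A)>0$.
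\end{proof}

\end{document}
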